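\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\mono}{\mathbf{H}}
\newcommand{\an}[1]{#1^{\mathrm{an}}}

\title{Absolute Hodge and Monodromy Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a motivic variation of Hodge structure on a $K$-variety $S$, and a complex subvariety $Z$ passing through a point $s$. Urbanik has given a condition on the normalizer of the algebraic monodromy group of $Z$ under which a rational tensor at $s$ remains rational after de Rham and $\ell$-adic conjugation by $\Aut(\C/K)$. For Hodge tensors this yields cases of the absolute Hodge conjecture. We give a shorter and more elementary proof of the full theorem. We conjugate only global sections, so that neither Tannakian categories nor \'etale fundamental groups are needed, and we use binomial coefficients in place of the Chebotarev theorem.
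\end{abstract}

\tableofcontents

\section{Introduction}

Fix a subfield $K \subset \C$ and a smooth quasi-projective $K$-variety $S$. The cohomology of a smooth projective family $f : X \to S$ over $K$ comes in three forms: a local system $\V = R^{2k} f^{\mathrm{an}}_{*} \Q(k)$, an algebraic vector bundle with connection $(\cH, \nabla)$, and $\ell$-adic local systems $\V_{\ell}$. The group $\Aut(\C/K)$ acts on the last two, and one wants to know which rational vectors of $\V$ remain rational under these actions. The question makes sense for any \emph{motivic} variation in the sense of \cite{U}; we recall what we need of this notion in Section~\ref{motivicsec}.

\begin{notn}
For a vector space, bundle or local system $V$, put $V^{m,n} = (V^{*})^{\otimes m} \otimes V^{\otimes n}$ and $\cT(V) = \bigoplus_{m,n \geq 0} V^{m,n}$. An isomorphism of vector spaces and the map it induces on tensors are denoted by the same letter, and a field written as a subscript means extension of scalars. The pointwise stabilizer in $\GL(V)$ of a subspace $T \subset \cT(V)$ is written $\mathbf{G}_{T}$.
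\end{notn}

\begin{notn}
Given $s \in S(\C)$ and $\sigma \in \Aut(\C/K)$, put $V = \V_{s}$ and $V' = \V_{s_{\sigma}}$. Through the comparison isomorphisms, conjugation by $\sigma$ on the fibres of $\cH$ and $\V_{\ell}$ gives bijections
\[ \rho : V_{\C} \to V'_{\C}, \qquad r_{\ell} : V_{\Q_{\ell}} \to V'_{\Q_{\ell}} . \]
The map $r_{\ell}$ is linear and $\rho$ is $\sigma$-semilinear. We let $r = \rho \circ (1 \otimes \sigma)^{-1}$. This is a $\C$-linear isomorphism which agrees with $\rho$ on rational tensors.
\end{notn}

\begin{defn}
A $\Q$-subspace $W \subset \cT(V)$ has \emph{rational conjugates} if, for all $w \in W$, all $\sigma$ and all primes $\ell$, the tensors $r(w)$ and $r_{\ell}(w)$ lie in $\cT(V')$. It has \emph{canonical rational conjugates} if, in addition, one always has $r(w) = r_{\ell}(w)$.
\end{defn}

\begin{notn}
For a subvariety $Z \subset S_{\C}$ through $s$, choose a point $y$ above $s$ in the normalization of $Z$, and let $Y$ be the component of the normalization containing $y$. Let $\Gamma \subset \GL(V)$ be the image of $\pi_{1}(\an{Y}, y)$, and $\mathbf{M}$ its Zariski closure. The \emph{algebraic monodromy group} $\mono_{Z}$ is the identity component of $\mathbf{M}$.
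\end{notn}

Our aim is to reprove the following result.

\begin{thm}[Urbanik]
\label{mainthm}
Let $\V$ be a motivic variation on $S$, let $Z \subset S_{\C}$ be a subvariety through $s \in S(\C)$, and let $T \subset \cT(V)$ be a subspace with canonical rational conjugates. Write $N$ for the subgroup of $\mathbf{G}_{T}$ consisting of the elements which normalize $\mono_{Z}$. If a $\Q$-subspace $W \subset \cT(V)$ satisfies $gW = W$, as subsets of $\cT(V)_{\C}$, for every $g \in N(\C)$, then $W$ has rational conjugates. Moreover $r_{\ell}(W) = r(W)$ for all $\sigma$ and $\ell$.
\end{thm}

\noindent This is \cite[Theorem 1.3]{U}, except that we have omitted the hypotheses $\mono_{Z} \subset \mathbf{G}_{T}$ and $T \subset W$, which we will not use.

The theorem extends an argument of Voisin \cite[Theorem 0.5]{V}, who showed that a Hodge class spanning the monodromy invariants is ``weakly absolute''. The proof in \cite{U} shows that de Rham and $\ell$-adic conjugation both carry $\mono_{Z}$ to $\mono_{Z_{\sigma}}$. In the de Rham case this uses the Riemann--Hilbert equivalence and Tannakian duality, following \cite{KOU}. In the $\ell$-adic case it identifies the \'etale fundamental group with a profinite completion, compares Zariski closures, and conjugates the resulting representations; Kreutz \cite[\S 1.3]{K} gives a more compact account of this step by the same method. The conjugation maps are then points of an $N$-torsor defined over $\Q$, and rationality is deduced from a consequence of the Chebotarev density theorem.

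We keep Urbanik's idea of comparing the conjugation maps through $N$, but we do not transport any group from $Z$ to $Z_{\sigma}$. We transport only the vector space
\[ I = \cT(V)^{\Gamma} , \]
which is a space of global sections. Let $I' \subset \cT(V')$ be the corresponding space for the conjugate pair $(Y_{\sigma}, y_{\sigma})$. We need two facts about these spaces, both proved in Section~\ref{invariantsec}.

\begin{prop}
\label{invariants}
~
\begin{itemize}
\item[(i)] We have $r(I_{\C}) = I'_{\C}$, and $r_{\ell}(I_{\Q_{\ell}}) = I'_{\Q_{\ell}}$ for every $\ell$.
\item[(ii)] If $g \in \GL(V_{\C})$ satisfies $g(I_{\C}) = I_{\C}$, then $g$ normalizes $\mono_{Z}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{mainthm} (assuming \ref{invariants})]
Fix $\sigma$. Let $\ell$ be any prime and $\iota : \Q_{\ell} \to \C$ any embedding of abstract fields; such embeddings exist for every $\ell$. Extending $r_{\ell}$ along $\iota$ gives a $\C$-linear isomorphism $r_{\iota} : V_{\C} \to V'_{\C}$. Consider
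\[ g = r_{\iota}^{-1} \circ r \in \GL(V_{\C}) . \]
It fixes $T$ pointwise, because the conjugates of $T$ are canonical. It preserves $I_{\C}$ by Proposition~\ref{invariants}(i), so it normalizes $\mono_{Z}$ by Proposition~\ref{invariants}(ii). Thus $g \in N(\C)$, and $gW = W$. In other words,
\begin{equation}
\label{key}
r(W) = r_{\iota}(W) = (1 \otimes \iota)\bigl(r_{\ell}(W)\bigr) .
\end{equation}
In a $\Q$-basis of $\cT(V')$, the coordinates of any element of $r(W)$ therefore belong to the field
\[ E = \bigcap_{\ell} \; \bigcap_{\iota : \Q_{\ell} \to \C} \iota(\Q_{\ell}) . \]
Claim~\ref{fieldclaim} below says that $E = \Q$, so $r(W) \subset \cT(V')$. As $1 \otimes \iota$ is injective and is the identity on $\cT(V')$, equation (\ref{key}) now gives $r_{\ell}(W) = r(W)$.
\end{proof}

\begin{claim}
\label{fieldclaim}
We have $E = \Q$.
\end{claim}

\begin{proof}
The field $E$ is stable under $\Aut(\C)$, which permutes the embeddings $\iota$. It does not contain $\sqrt{2}$, since $2$ is not a square in $\Q_{2}$. So it contains no transcendental number $x$, because some automorphism of $\C$ would send $x$ to $x + \sqrt{2}$.

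Now let $x \in E$. After replacing $x$ by $ax + b$ for suitable positive integers $a$ and $b$, we may assume that $x$ is an algebraic integer of positive trace. Its minimal polynomial $p$, of degree $d$, then satisfies $0 < p(n) < n^{d}$ for all large integers $n$. The roots $x_{1}, \dots, x_{d}$ of $p$ are $\Aut(\C)$-conjugates of $x$, so they lie in $E$, and being integral they lie in every $\iota(\Z_{\ell})$. The polynomial $\binom{t}{n}$ maps $\Z$ to $\Z$, and hence $\Z_{\ell}$ to $\Z_{\ell}$ by continuity. The rational number
\[ c_{n} = \prod_{i=1}^{d} \binom{x_{i}}{n} = \pm \frac{p(0)\, p(1) \cdots p(n-1)}{(n!)^{d}} \]
is therefore in $\Z_{\ell}$ for every $\ell$, so it is an integer. If no $c_{n}$ vanished, we would have $|c_{n+1}/c_{n}| = p(n)/(n+1)^{d} < 1$ for all large $n$, giving an infinite strictly decreasing sequence of positive integers. Hence $p$ has an integer root. Since $p$ is irreducible, $x$ is rational.
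\end{proof}

\begin{rem}
The second paragraph proves a weak form of Kronecker's theorem on polynomials which split at almost all primes. The idea of using binomial coefficients of algebraic numbers for such statements is taken from D.~V. and G.~V.~Chudnovsky \cite{CC} and Voloch \cite{Vo}. The argument is especially short here because there are no exceptional primes, and because varying $\iota$ puts \emph{all} the roots of $p$ in $\Z_{\ell}$.
\end{rem}

\subsection{Structure of the Paper}

Section~\ref{motivicsec} lists the properties of motivic variations that we use, and states the three classical results on which Proposition~\ref{invariants} depends. Section~\ref{invariantsec} proves that proposition. Section~\ref{variantsec} recovers the consequence for the absolute Hodge conjecture, and the version of the theorem for several subvarieties.

\section{Motivic Variations}
\label{motivicsec}

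\subsection{Required Properties}

A motivic variation is a polarizable variation of $\Q$-Hodge structure $\V$ on $S$ equipped with the structures listed in \cite[\S 2.1]{U}. Of these we need only the following, and the last is used only in Corollary~\ref{abshodge}.

\begin{itemize}
\item[(a)] The canonical algebraic model $(\cH, \nabla)$ of the flat bundle $\V \otimes \mathcal{O}_{\an{S}}$ is defined over $K$.
\item[(b)] There is a local system of lattices $\V_{\Z} \subset \V$, and for each $\ell$ a $\Z_{\ell}$-local system $\V_{\ell}$ on the \'etale site of $S_{\C}$ whose analytification is identified with $\V_{\Z} \otimes \Z_{\ell}$.
\item[(c)] For each $\sigma \in \Aut(\C/K)$, the system $\V_{\ell}$ is identified with its pullback under the automorphism of the scheme $S_{\C}$ induced by $\sigma$.
\item[(d)] The Hodge filtration $F^{\bullet}$ of $\cH$ is defined over $K$.
\end{itemize}

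\noindent The map $\rho$ comes from the $K$-structure in (a), and $r_{\ell}$ from the identification in (c). All of these structures pass to $\V^{m,n}$.

\begin{rem}
The canonical model in (a) is, as usual, the one with regular singularities. For a smooth projective family it is $R^{2k} f_{*} \Omega^{\bullet}_{X/S}$ with the Gauss--Manin connection \cite[II.7.9]{D70}. The proof in \cite[\S 3.1]{U} relies on the same regularity, through \cite[Proposition 3.1]{KOU}.
\end{rem}

\subsection{Three Classical Results}

\begin{itemize}
\item[(A)] On a smooth complex variety, every flat holomorphic section of an algebraic vector bundle with regular integrable connection is algebraic. Regularity is preserved by duals, tensor products and pullback to smooth varieties. See \cite[II.5.9 and II.4.6]{D70}; of II.5.9 we use only full faithfulness.
\item[(B)] A scheme of finite type over $\C$ is connected if and only if its analytification is connected \cite[XII.2.4]{SGA1}.
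\item[(C)] (Chevalley.) If $V$ is a finite-dimensional $\Q$-vector space, every algebraic subgroup of $\GL(V)$ is the stabilizer of a rational line in a finite direct sum of spaces $V^{m,n}$ \cite[Proposition 3.1(a),(b)]{D82}.
\end{itemize}

\section{Conjugation and Invariant Tensors}
\label{invariantsec}

We now prove Proposition~\ref{invariants}. Part (i) may be checked on each summand $V^{m,n}$, so after replacing $\V$ by $\V^{m,n}$ it is enough to treat the invariant vectors $V^{\Gamma}$. Note that taking invariants commutes with extension of the coefficient field. We write $\Gamma' \subset \GL(V')$ for the monodromy group of $(Y_{\sigma}, y_{\sigma})$, and keep the names $\V$, $\cH$ and $\V_{\ell}$ for the pullbacks to $Y$ and $Y_{\sigma}$.

The projection $q : Y_{\sigma} \to Y$ is an isomorphism of schemes. It sends $y_{\sigma}$ to $y$ and lies over the automorphism of $S_{\C}$ induced by $\sigma$. In each realization we describe the invariant vectors as the values of algebraic global sections, and then pull these sections back along $q$. Invariant classes are conjugated in this spirit in Deligne's Principle B \cite[Theorem 2.12]{D82} and in \cite[\S 2]{V}.

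\subsection{The de Rham Case}

Call a section of $\cH$ over $Y$ \emph{flat} if it is flat on the smooth locus. Since $Y$ is normal, the smooth locus of any connected open subset of $\an{Y}$ is connected and dense. The flat holomorphic sections are therefore exactly the global sections of $\V_{\C}$, and their values at $y$ form the space $V_{\C}^{\Gamma}$. Such a section is algebraic on the smooth locus by (A). It is then algebraic on all of $Y$, because algebraic sections on a normal variety extend across the singular locus, which has codimension at least two.

Thus $V_{\C}^{\Gamma}$ is the space of values at $y$ of the flat algebraic sections of $\cH$ over $Y$, and likewise for $(Y_{\sigma}, y_{\sigma})$. By (a), pullback along $q$ is a bijection from the flat algebraic sections over $Y$ to those over $Y_{\sigma}$, and it acts on values by $\rho$. Hence $\rho(V_{\C}^{\Gamma}) = (V'_{\C})^{\Gamma'}$. The same holds for $r$, because $1 \otimes \sigma$ preserves $V_{\C}^{\Gamma} = V^{\Gamma} \otimes \C$.

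\subsection{The \texorpdfstring{$\ell$}{l}-adic Case}

On $Y$, the sheaf $\V_{\ell}/\ell^{k}$ is represented by a finite \'etale cover. A section of this cover, algebraic or continuous, is the same as a connected component of degree one over $Y$ in the relevant topology. By (B), the algebraic and continuous sections coincide. Using (b), evaluation at $y$ therefore identifies the global sections of $\V_{\ell}/\ell^{k}$ with $(\V_{\Z, s}/\ell^{k})^{\Gamma}$. Passing to the limit over $k$ and inverting $\ell$, we obtain
\[ H^{0}_{\text{\'et}}(Y, \V_{\ell}) \otimes_{\Z_{\ell}} \Q_{\ell} \xrightarrow{\ \sim\ } V_{\Q_{\ell}}^{\Gamma} , \]
and likewise for $(Y_{\sigma}, y_{\sigma})$. By (c), pullback along $q$ is a bijection from the sections of $\V_{\ell}$ over $Y$ to those over $Y_{\sigma}$, and it acts on values by $r_{\ell}$. This completes the proof of Proposition~\ref{invariants}(i). \qed

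\subsection{Recovering the Monodromy Group}

For part (ii) we show that $\mathbf{M}(\C)$ is the pointwise stabilizer of $I_{\C}$. This is a variant of the standard criterion \cite[Proposition 3.1(c)]{D82}, with the lattice taking the place of reductivity.

Since $\Gamma$ fixes $I$ pointwise, so does $\mathbf{M}$. For the converse, use (C) to write $\mathbf{M}$ as the stabilizer of a line $\Q t$, where $t = (t_{i}) \in \bigoplus_{i} V^{m_{i}, n_{i}}$. By (b), the group $\Gamma$ preserves a lattice in this direct sum, and hence a lattice in $\Q t$. It therefore acts on $t$ by signs, and every $t_{i} \otimes t_{j}$ belongs to $I$. If $h \in \GL(V_{\C})$ fixes $I$ pointwise, it follows that $ht \otimes ht = t \otimes t$. So $ht = \pm t$, and $h \in \mathbf{M}(\C)$.

An element $g$ with $g(I_{\C}) = I_{\C}$ normalizes the pointwise stabilizer of $I_{\C}$. It thus normalizes $\mathbf{M}$, and with it the identity component $\mono_{Z}$. This proves Proposition~\ref{invariants}(ii), and with it Theorem~\ref{mainthm}. \qed

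\section{Absolute Hodge and Variants}
\label{variantsec}

For completeness we derive \cite[Theorems 1.7 and 4.2]{U}; the deductions are essentially those given there. Recall that a Hodge tensor is a rational tensor of weight zero lying in $F^{0}$. The $K$-absolute Hodge conjecture for such a tensor, in the form used in \cite{U}, asserts that its de Rham and $\ell$-adic conjugates under $\Aut(\C/K)$ are again Hodge tensors.

\begin{cor}
\label{abshodge}
If the space $W$ of Theorem~\ref{mainthm} consists of Hodge tensors, then all its elements satisfy the $K$-absolute Hodge conjecture.
\end{cor}

\begin{proof}
The map $\rho$ preserves weights, and it preserves $F^{0}$ by (d). So the rational subspace $\rho(W) = r(W)$ consists of Hodge tensors, and it is equal to $r_{\ell}(W)$ for every $\ell$.
\end{proof}

\begin{thm}
Theorem~\ref{mainthm} remains true for any collection $\{ Z_{j} \}$ of subvarieties through $s$, with $N$ the group of elements of $\mathbf{G}_{T}$ which normalize every $\mono_{Z_{j}}$. If this group fixes $W$ pointwise, then the rational conjugates of $W$ are canonical.
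\end{thm}

\begin{proof}
The element $g = r_{\iota}^{-1} \circ r$ is defined without reference to a subvariety. By Proposition~\ref{invariants} it normalizes every $\mono_{Z_{j}}$, so it lies in $N(\C)$, and the rest of the proof is unchanged. If $g$ fixes $w \in W$, then $(1 \otimes \iota)(r_{\ell}(w))$ is the rational tensor $r(w)$, and so $r_{\ell}(w) = r(w)$.
\end{proof}

\begin{thebibliography}{KOU23}

\bibitem[CC85]{CC}
D.~V. Chudnovsky and G.~V. Chudnovsky.
Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations.
In \emph{Number Theory (New York, 1983--84)}, Lecture Notes in Math. 1135, pages 52--100. Springer, 1985.

\bibitem[Del70]{D70}
P.~Deligne.
\emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}.
Lecture Notes in Math. 163. Springer, 1970.

\bibitem[Del82]{D82}
P.~Deligne.
Hodge cycles on abelian varieties (notes by J.~S. Milne).
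In \emph{Hodge Cycles, Motives, and Shimura Varieties}, Lecture Notes in Math. 900, pages 9--100. Springer, 1982.

\bibitem[Gro71]{SGA1}
A.~Grothendieck.
\emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}.
Lecture Notes in Math. 224. Springer, 1971.

\bibitem[KOU23]{KOU}
B.~Klingler, A.~Otwinowska and D.~Urbanik.
On the fields of definition of Hodge loci.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56, 2023. arXiv:2010.03359.

\bibitem[Kre21]{K}
T.~Kreutz.
Absolutely special subvarieties and absolute Hodge cycles.
arXiv:2111.00216, 2021.

\bibitem[Urb20]{U}
D.~Urbanik.
Absolute Hodge and $\ell$-adic monodromy.
arXiv:2011.10703, 2020.

\bibitem[Voi07]{V}
C.~Voisin.
Hodge loci and absolute Hodge classes.
\emph{Compos. Math.} 143:945--958, 2007.

\bibitem[Vol00]{Vo}
J.~F. Voloch.
Chebyshev's method for number fields.
\emph{J. Th\'eor. Nombres Bordeaux} 12(1):81--85, 2000.

\end{thebibliography}

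\end{document}
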